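\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\N{{\mathbb N}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\ZqS{\Z[q]^S}
\newcommand\ZqN{\Z[q]^{\N}}
\newcommand\Zqq{\Z[q,q^{-1}]}
\newcommand\ord{\operatorname{ord}}
\newcommand\len{\operatorname{len}}

\begin{document}

\title[Strong identity theorems for cyclotomic completions]
{Strong identity theorems for cyclotomic completions of $\Z[q]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro proved that an element $f$ of the ring
$\ZqN=\varprojlim_n\Z[q]/((1-q)\cdots(1-q^n))$ is zero if it vanishes on a
set of roots of unity with a limit point, or if its expansion at one root of
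unity vanishes. We strengthen both statements. If $f$ is only bounded on
average over the Galois orbits of such a set, then $f$ is a Laurent
polynomial. This remains true if at each orbit $f$ is replaced by an
arbitrary derivative $(q\,d/dq)^kf$, and no unbounded rate of growth can be
allowed. In the expansion of $f(\xi e^h)$ at a root of unity $\xi$, either all
the coefficients of positive degree and given parity vanish, or only
$O(\log^*X)$ of those of degree at most $X$ do. We also show that the unit
group of $\ZqN$ is isomorphic to $\{\pm1\}\times\prod_{j\ge1}\Z$, which
disproves Habiro's conjecture that the only units are the $\pm q^i$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Habiro ring
\[
\ZqN=\varprojlim_n\Z[q]/((1-q)(1-q^2)\cdots(1-q^n)),
\]
and with the question of how little information determines one of its
elements. The ring was studied in \cite{H1}. It is the home of the invariant
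of integral homology spheres that unifies the $sl_2$
Witten--Reshetikhin--Turaev invariants \cite{H2}.

More generally, let $S\subset\N=\{1,2,\dots\}$ be a nonempty set that
contains all the divisors of its elements. Let $\ZqS$ be the completion of
$\Z[q]$ with respect to the products of the cyclotomic polynomials $\Phi_n$,
$n\in S$. An element $f\in\ZqS$ has a value and a power series expansion at
each root of unity $\xi$ with $\ord\xi\in S$. We write the expansion as
\[
f(\xi e^h)=\sum_{k\ge0}c_k(f,\xi)\frac{h^k}{k!},\qquad
c_k(f,\xi)=(\theta^kf)(\xi),\qquad \theta=q\frac{d}{dq}.
\]
We call $n\in\N$ a \emph{limit point} of $T\subset S$ if $m/n$ is a power of
a prime for infinitely many $m\in T$. For instance, $1$ is a limit point of
every infinite set of prime powers.

The main results of \cite{H1} for these rings are two identity theorems.
First, $f=0$ if $c_k(f,\xi)=0$ for one $\xi$ and all $k\ge0$
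\cite[Theorem 5.4]{H1}. Second, $f=0$ if $f$ vanishes at the roots of unity
with orders in a set $T$ that has a limit point
\cite[Theorems 6.1 and 6.3]{H1}. Habiro later showed that for $S=\N$ the
limit point is necessary \cite[\S\S1.2 and 12.2]{H2}. Garoufalidis, Scholze,
Wheeler and Zagier \cite{GSWZ} describe $\ZqN$ by the $p$-adic gluing of the
expansions, and extend the construction to number fields. To our knowledge,
the hypotheses of vanishing in the two theorems have not been weakened.

Our main result replaces vanishing by boundedness. For $m\in S$ set
\[
\|f\|_m=\frac1{\varphi(m)}\sum_{\ord\zeta=m}|f(\zeta)|.
\]
Theorem~\ref{thm:liouville} says that if $T$ has a limit point, then
\[
\sup_{m\in T}\ \inf_{k\ge0}\|\theta^kf\|_m<\infty
\quad\Longleftrightarrow\quad f\in\Zqq .
\]
Already the case $k=0$ is an analogue of Liouville's theorem, and it implies
the second identity theorem at once. The same conclusion holds if the values
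are integer combinations of boundedly many powers of $\zeta$, whatever the
size of the coefficients. It also follows that, for nonconstant $f$, the
orders of the roots of unity at which \emph{even one} coefficient
$c_k(f,\zeta)$ vanishes have no limit point (Corollary~\ref{cor:zeros}).
The theorem is sharp: $\ZqN$ has non-polynomial elements of arbitrarily slow
growth, and for general $S$ the mean of $|f|$ cannot be replaced by the mean
of $|f|^s$ for any $s<1$ (Proposition~\ref{prop:sharp}).

For the first identity theorem, we show that almost all of the coefficients
can be discarded. Call $K\subset\N$ \emph{thin} if the number of its elements
in $[x,2^x]$ is bounded independently of $x\ge1$. A thin set has
$O(\log^*X)$ elements up to $X$, where $\log^*$ is the iterated logarithm.
By Theorem~\ref{thm:gap}, the set of $k\ge1$ of a given parity with
$c_k(f,\xi)=0$ either is thin or consists of all $k\ge1$ of that parity.
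For example, $f$ is determined by the $c_k(f,\xi)$ with $k$ a perfect square.
Another consequence is that for nonconstant $f$ and almost all primes
$p\in S$, the value of $f$ at a primitive $p$th root of unity generates the
$p$th cyclotomic field or its maximal real subfield
(Corollary~\ref{cor:field}).

The main theorem implies that an element whose values have absolute value
$1$ is of the form $\pm q^i$. Habiro conjectured that the same is true of
every unit of $\ZqN$ \cite[Conjecture 7.2]{H1}, and observed that the
analogous statement fails for certain $S\ne\N$ \cite[Remark 7.3]{H1}.
Theorem~\ref{thm:units} shows that the conjecture is false, and determines the
unit group up to isomorphism:
\[
U(\ZqN)\simeq\{\pm1\}\times\prod_{j\ge1}\Z .
\]

Several ideas in the proofs come from elsewhere. Cassels \cite{Cassels} and
Loxton \cite{Loxton} bounded the number of roots of unity needed to write a
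cyclotomic integer in terms of the size of its conjugates, and Dvornicich and
Zannier \cite{DZ} used this to derive algebraic structure from boundedness.
We need a version for the mean absolute value, which we deduce from the
idempotent theorem of Green and Sanders \cite{GS}. The last step in the proof
of the main theorem is Kronecker's classical argument with split primes. The
proof of Theorem~\ref{thm:gap} is a form of Skolem's $p$-adic method, and the
way it produces exponential gaps is that of the growth lemma of Benedetto,
Ghioca, Kurlberg and Tucker \cite{BGKT}. Guerzhoy, Kent and Rolen \cite{GKR}
used $p$-adic measures to prove congruences for the expansions of special
elements of $\ZqN$.

Section~\ref{sec:prelim} collects notation and the facts we quote.
Sections~\ref{sec:exp} and~\ref{sec:val} treat expansions and values,
respectively, and Section~\ref{sec:units} treats units. These three sections
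are independent of each other. Section~\ref{sec:rem} contains the examples
showing sharpness, applications to $3$-manifolds, and two questions that we
leave open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S\subset\N$ is nonempty and closed under taking divisors. We
write $\Z_p$ for the $p$-adic integers, $v_p$ for the $p$-adic valuation, and
$U(R)$ for the unit group of a ring $R$. The ring $\ZqS$ contains $\Zqq$
\cite[\S7.1]{H1}. Since $\theta$ maps the ideal $(g^2)$ into $(g)$ for each
$g\in\Z[q]$, it extends to a continuous derivation of $\ZqS$ and of
$\Z[[q-1]]$. We use the standard fact \cite[Lemma 4.1]{H1} that
\begin{equation}\label{eq:coprime}
(\Phi_m,\Phi_n)=\Z[q]\quad\text{if $m/n$ is not an integer power of a prime.}
\end{equation}

For a root of unity $\xi$ with $\ord\xi\in S$, the substitution
$f(q)\mapsto f(\xi q)$ extends to a continuous homomorphism
\[
\iota_\xi\colon\ZqS\to\Z[\xi][[q-1]],
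\]
which commutes with $\theta$. Each $n\in S$ is joined to $1$ by a chain in $S$
with prime ratios, so the following is a case of \cite[Theorem 5.4]{H1}.

\begin{theorem}[Habiro]\label{thm:habiro}
The homomorphism $\iota_\xi$ is injective.
\end{theorem}

For $F\in\Z[[q-1]]$ put $c_k(F)=(\theta^kF)(1)\in\Z$. These are the
coefficients of $h^k/k!$ in $F(e^h)$, so they determine $F$. If $\xi$ has
order $n$, we write
\[
\iota_\xi(f)=\sum_{i=0}^{\varphi(n)-1}\xi^iF_i,\qquad F_i\in\Z[[q-1]],
\]
and call the $F_i$ the \emph{coordinates of $f$ at $\xi$}. The coordinates of
$\theta^kf$ are the $\theta^kF_i$, and $c_k(f,\xi)=\sum_i\xi^ic_k(F_i)$.

If $\eta$ has order $p^e$, then each $F\in\Z[[q-1]]$ converges at $q=\eta$ to
an element of $\Z_p[\eta]=\Z_p\otimes\Z[\eta]$. The next lemma is a form of the
gluing property in \cite{GSWZ}.

\begin{lemma}\label{lem:glue}
Let $\xi$ and $\eta$ have orders $n$ and $p^e$, where $p\nmid n$ and
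$np^e\in S$. Let $F_i$ be the coordinates of $f\in\ZqS$ at $\xi$. Write
$f(\xi\eta)=\sum_{i<\varphi(n)}\xi^i\beta_i$ with $\beta_i\in\Z[\eta]$. Then
$\beta_i=F_i(\eta)$ in $\Z_p[\eta]$.
\end{lemma}

\begin{proof}
The $\beta_i$ are well defined because $\Z[\xi\eta]=\Z[\xi]\otimes\Z[\eta]$.
The identity is clear for $f\in\Z[q]$. Both sides are continuous functions
$\ZqS\to\Z_p[\eta]$, since $(\eta-1)^j\to0$ in the $p$-adic topology.
\end{proof}

For each prime $p$, a series $F=\sum_ja_j(q-1)^j\in\Z_p[[q-1]]$ corresponds
to a unique $\Z_p$-valued measure $\mu$ on $\Z_p$ with
$\int\binom xj\,d\mu=a_j$. Under this correspondence $\theta$ becomes
multiplication by $x$, and
\begin{equation}\label{eq:moments}
c_k(F)=\int_{\Z_p}x^k\,d\mu,\qquad
(\theta^kF)(\eta)=\int_{\Z_p}x^k\eta^x\,d\mu
\end{equation}
for $\eta$ of $p$-power order; see \cite[Chapter 4]{Lang}.

Finally, let $\eta$ have order $p^e$ with $e\ge1$. The polynomial
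$\Phi_{p^e}=\sum_{j<p}q^{jp^{e-1}}$ is irreducible over $\Q_p$. Hence a
function $\lambda\colon\Z/p^e\Z\to\Z_p$ satisfies
\begin{equation}\label{eq:kernel}
\sum_a\lambda(a)\eta^a=0\quad\Longleftrightarrow\quad
\lambda(a+p^{e-1})=\lambda(a)\text{ for all }a.
\end{equation}

\section{Expansions at roots of unity}\label{sec:exp}

\begin{theorem}\label{thm:gap}
Let $f\in\ZqS$, let $\ord\xi\in S$, and let $\epsilon\in\{0,1\}$. Suppose that
$c_k(f,\xi)\ne0$ for some $k\ge1$ with $k\equiv\epsilon\pmod2$. Then the set
\[
\{k\ge1\mid k\equiv\epsilon\pmod 2,\ c_k(f,\xi)=0\}
\]
is thin. In particular, it has $O(\log^*X)$ elements up to $X$.
\end{theorem}

\begin{proof}
Choose a coordinate $F$ of $f$ at $\xi$ with $c_k(F)\ne0$ for some $k\ge1$ of
parity $\epsilon$. It suffices to show that the set $K$ of all $k\ge1$ of
parity $\epsilon$ with $c_k(F)=0$ is thin.

Let $\mu$ be the measure on $\Z_2$ attached to $F$. For $x\in2^j\Z_2^\times$
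put $y=x/2^j$. Then $y^2\in1+8\Z_2$, so $v_2((\log y^2)^n/n!)\ge2n$. Therefore
\[
G_j(t)=\sum_{n\ge0}t^n\int_{2^j\Z_2^\times}
y^\epsilon\,\frac{(\log y^2)^n}{n!}\,d\mu(x)
\]
lies in the ring $\Z_2\langle t\rangle$ of power series over $\Z_2$ whose
coefficients tend to $0$. For an integer $k=\epsilon+2t\ge1$ we have
$G_j(t)=\int_{2^j\Z_2^\times}y^k\,d\mu$. The integral of $x^k$ over
$2^J\Z_2$ is divisible by $2^{Jk}$, so \eqref{eq:moments} gives
\begin{equation}\label{eq:shells}
c_k(F)=\sum_{j\ge0}2^{jk}G_j(t).
\end{equation}
By the choice of $F$, not all the series $G_j$ are zero. Let $j$ be minimal
with $G_j\ne0$. If $k=\epsilon+2t\in K$, then \eqref{eq:shells} shows that
$v_2(G_j(t))\ge k$.

By the Weierstrass preparation theorem, $G_j=2^rPV$, where $r\ge0$, the
polynomial $P\in\Z_2[t]$ is monic, and $V$ is a unit of
$\Z_2\langle t\rangle$. Thus $v_2(P(t))\ge k-r$ for $k\in K$. If $P=1$, then
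$K$ is finite. Otherwise let $s_1,\dots,s_d\in\overline{\Q}_2$ be the roots of
$P$, listed with multiplicity. Then $K=K_1\cup\dots\cup K_d$, where
\[
K_i=\{k=\epsilon+2t\in K\mid v_2(t-s_i)\ge(k-r)/d\}.
\]
If $k=\epsilon+2t$ and $k'=\epsilon+2t'$ lie in $K_i$ and $k<k'$, then the
positive integer $t'-t$ has valuation at least $(k-r)/d$. Hence
$k'\ge2^{(k-r)/d}$. Applying this twice, we see that if $k<k'<k''$ lie in
$K_i$ and $k$ is large enough, then $k''>2^k$. So for large $x$ the interval
$[x,2^x]$ contains at most $2d$ elements of $K$.
\end{proof}

\begin{corollary}\label{cor:coeff}
Let $K\subset\N$, and suppose that neither the even elements nor the odd
elements of $K$ form a thin set. Then for each $\xi$ with $\ord\xi\in S$ the
map
\[
\ZqS\to\prod_{k\in K\cup\{0\}}\Z[\xi],\qquad f\mapsto(c_k(f,\xi))_k,
\]
is injective.

In particular, this holds if $K$ is the set of squares, or the set of all the
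numbers $j!$ and $j!+1$.
\end{corollary}

\begin{proof}
If $f$ is in the kernel, then all the $c_k(f,\xi)$ vanish by
Theorem~\ref{thm:gap}. Hence $f=0$ by Theorem~\ref{thm:habiro}.
\end{proof}

The elements $q^n\pm q^{-n}$, where $n=\ord\xi$, show that both parities are
needed.

\begin{corollary}\label{cor:field}
Let $f\in\ZqS\setminus\Z$. For all but finitely many primes $p\in S$, we have
$\Q(f(\zeta))\supset\Q(\zeta+\zeta^{-1})$ for each primitive $p$th root of
unity $\zeta$.
\end{corollary}

\begin{proof}
Put $F=\iota_1(f)$ and $c_l=c_l(F)$. By Theorem~\ref{thm:habiro}, $c_l\ne0$
for some $l\ge1$. By Theorem~\ref{thm:gap}, there is then a $k\ge1$ with
$c_kc_{k+2}\ne0$. Let $p\in S$ be a prime not dividing $c_kc_{k+2}$. Let $\mu$
be the measure on $\Z_p$ attached to $F$, and put $M(b)=\mu(b+p\Z_p)$ for
$b\in\F_p$. By Lemma~\ref{lem:glue} and \eqref{eq:moments}, we have
$f(\zeta)=\sum_bM(b)\zeta^b$ and $c_l\equiv\sum_bb^lM(b)\pmod p$.

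Suppose that $f(\zeta^a)=f(\zeta)$ with $a\in\F_p^\times$. By
\eqref{eq:kernel}, the function $M(a^{-1}b)-M(b)$ of $b$ is constant. It
vanishes at $b=0$, so it is zero. Thus $a^lc_l\equiv c_l\pmod p$ for all $l$.
It follows that $a^k=a^{k+2}=1$, so $a=\pm1$. The assertion follows by Galois
theory.
\end{proof}

\section{Values at roots of unity}\label{sec:val}

\subsection{Cyclotomic integers of bounded mean}

For $g\in\Z[q]/(q^m-1)$ put $\|g\|_A=\frac1m\sum_{z^m=1}|g(z)|$. This is the
algebra norm of the coefficient function $\Z/m\Z\to\Z$ of $g$. We use the
following case of \cite[Theorem 1.3]{GS}.

\begin{theorem}[Green--Sanders]\label{thm:GS}
There is a function $\Lambda$, independent of $m$, with the following
property. If $\|g\|_A\le C$, then the coefficient function of $g$ is a sum of
at most $\Lambda(C)$ functions $\pm1_{a+H}$, where each $a+H$ is a coset of a
subgroup of $\Z/m\Z$.
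\end{theorem}

Let $\eta$ be a primitive $m$th root of unity. Then
$\sum_{b\in a+H}\eta^b=0$ unless $H$ is trivial. So in this situation
$g(\eta)$ is a sum of at most $\Lambda(C)$ terms $\pm\eta^a$.

\begin{lemma}\label{lem:mean}
For each $C>0$ there is an $L$ with the following property. Let $\eta$ have
prime power order, and let $\beta\in\Z[\eta]$. If the mean of the absolute
values of the conjugates of $\beta$ is at most $C$, then $\beta$ is a sum of
at most $L$ terms $\pm\eta^a$.
\end{lemma}

\begin{proof}
Let $m=p^e>1$ be the order of $\eta$, and put $m'=m/p$ and
$\omega=\eta^{m'}$. The non-primitive $m$th roots of unity are the $m'$ roots
of $z^{m'}=1$. Choose $g\in\Z[q]$ with $g(\eta)=\beta$. Then
$\|(1-q^{m'})g\|_A\le2C$. Hence $(1-\omega)\beta$ is a sum of at most
$L_1=\Lambda(2C)$ terms $\pm\eta^a$.

We have $\Z[\eta]=\bigoplus_{j<m'}\eta^j\Z[\omega]$, and each $\pm\eta^a$ lies
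in one of the summands. So if we write $\beta=\sum_{j<m'}\eta^j\gamma_j$ with
$\gamma_j\in\Z[\omega]$, then at most $L_1$ of the $\gamma_j$ are nonzero.
Choose $b_j\in\Z[q]$ with $b_j(\omega)=\gamma_j$ as follows. If $\gamma_j=0$,
take $b_j=0$. Otherwise arrange that $0\le b_j(1)<p$ by adding a multiple of
$\Phi_p$. Put $g_1=\sum_jq^jb_j(q^{m'})$. Then $g_1(\eta)=\beta$, and
$|g_1(z)|\le L_1p$ whenever $z^{m'}=1$. Therefore
\[
\|g_1\|_A\le C+\frac{m'}{m}L_1p=C+L_1,
\]
and we may take $L=\Lambda(C+L_1)$.
\end{proof}

\subsection{Power series with short values}

\begin{proposition}\label{prop:ode}
Let $F\in\Z[[q-1]]$ and $L\ge1$. Suppose that for infinitely many prime powers
$p^e>1$ there is a $k\ge0$, which may depend on $p^e$, such that
$(\theta^kF)(\eta)$ is a $\Z_p$-linear combination of at most $L$ powers of a
primitive $p^e$th root of unity $\eta$. Then $P(\theta)F=0$ for some nonzero
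$P\in\Z[X]$.
\end{proposition}

\begin{proof}
For such $p^e$ and $k$, let $\mu$ be the measure on $\Z_p$ attached to $F$.
For $a\in\Z/p^e\Z$ put
\[
M(a)=\int_{a+p^e\Z_p}x^k\,d\mu .
\]
Then $(\theta^kF)(\eta)=\sum_aM(a)\eta^a$. By \eqref{eq:kernel} we can write
\begin{equation}\label{eq:split}
M=\nu+\lambda,
\end{equation}
where $\nu$ and $\lambda$ are $\Z_p$-valued, $\nu$ is supported on at most $L$
classes, and $\lambda$ has period $p^{e-1}$.

\smallskip
\emph{Case 1: one prime $p$ occurs with infinitely many $e$.} For each such
$e$ choose $\alpha_{e,1},\dots,\alpha_{e,L}\in\Z_p$ whose classes modulo $p^e$
cover the support of $\nu$. Passing to a subsequence, we may assume that
$\alpha_{e,i}\to\alpha_i$ for each $i$. Put
$A=\{0,\alpha_1,\dots,\alpha_L\}$.

We claim that the restriction of $\mu$ to any ball $B=a_0+p^r\Z_p$ disjoint
from $A$ is zero. Suppose not. Then $\mu|_B=p^s\mu'$, where $\mu'$ is
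$\Z_p$-valued and $\mu'(V)$ is a unit for some compact open set $V\subset B$.
Since $0\notin B$, we have $a_0=p^ju$ with $u\in\Z_p^\times$ and $j<r$. Thus
$x/p^j\equiv u\pmod p$ on $B$.

Take $e$ in the subsequence so large that $B$ and $V$ are unions of classes
modulo $p^{e-1}$, and that no $\alpha_{e,i}$ lies in $B$. For $a\in B$,
\eqref{eq:split} gives $M(a+p^{e-1})=M(a)$. On the other hand,
\[
p^{-jk-s}M(a)\equiv u^k\mu'(a+p^e\Z_p)\pmod p .
\]
Hence the $p$ classes modulo $p^e$ that make up $a+p^{e-1}\Z_p$ have the same
$\mu'$-measure modulo $p$. So $\mu'(a+p^{e-1}\Z_p)\equiv0\pmod p$ for all
$a\in B$. This gives $\mu'(V)\equiv0\pmod p$, a contradiction.

By the claim, $\mu$ is a linear combination of the Dirac measures at the
points of $A$. Hence $\prod_{\alpha\in A}(\theta-\alpha)F=0$. The series
$\theta^iF$ are thus linearly dependent over $\Q_p$. They have rational
coefficients, so they are linearly dependent over $\Q$.

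\smallskip
\emph{Case 2: infinitely many primes occur.} Fix one pair $(e,k)$ for each of
them, and let $r_p\in\{1,\dots,p-1\}$ be congruent to $k$ modulo $p-1$.
Passing to a subsequence, we may assume that either $r_p$ is a constant $r$,
or $r_p\to\infty$. In the latter case put $r=0$. In both cases, for each fixed
$l>r$ we have $l\not\equiv k\pmod{p-1}$ for all large $p$.

Sum \eqref{eq:split} over the $a$ that reduce to a given $b\in\F_p^\times$,
and reduce modulo $p$. This gives
\[
b^k\mu(b+p\Z_p)\equiv\bar\nu(b)+\bar\lambda\pmod p,
\]
where $\bar\nu(b)\ne0$ for at most $L$ values of $b$, and $\bar\lambda$ does
not depend on $b$. Indeed, $\lambda$ is constant if $e=1$, and its sum is
divisible by $p$ if $e\ge2$. For fixed $l>r$ and large $p$ we have
$\sum_{b\ne0}b^{l-k}=0$ in $\F_p$, and therefore
\[
c_l(F)\equiv\sum_{b\ne0}b^l\mu(b+p\Z_p)
\equiv\sum_{b\ne0}\bar\nu(b)b^{-k}\cdot b^l\pmod p .
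\]
The last sum has at most $L$ nonzero terms. So each minor of order $L+1$ of
the Hankel matrix $(c_{r+1+i+j}(F))_{i,j\ge0}$ is divisible by infinitely many
primes, and hence is zero. The $i$th row of this matrix is the sequence
$(c_j(\theta^{r+1+i}F))_{j\ge0}$. It follows that the series
$\theta^{r+1+i}F$, $0\le i\le L$, are linearly dependent over $\Q$.
\end{proof}

\begin{lemma}\label{lem:kronecker}
If $F\in\Z[[q-1]]$ and $P(\theta)F=0$ for some nonzero $P\in\Q[X]$, then
$F\in\Zqq$.
\end{lemma}

\begin{proof}
We may assume that $F\ne0$ and that $P$ is monic of minimal degree $d$. Then
$F,\theta F,\dots,\theta^{d-1}F$ are linearly independent over $\Q$, so some
$d\times d$ minor of their coefficients is nonzero. For all but finitely many
primes $\ell$ they therefore remain independent modulo $\ell$, and $P$ is
$\ell$-integral. For these $\ell$, the reduction of $P$ generates the
annihilator of $F\bmod\ell$ in $\F_\ell[X]$, where $X$ acts as $\theta$.

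We have $\theta^\ell=\theta$ on $\F_\ell[[q-1]]$, since this holds on the
powers of $q$ and $\theta$ is continuous. Hence $P\bmod\ell$ divides
$X^\ell-X$. Thus $P$ has distinct roots, and almost all primes split
completely in its splitting field. By Chebotarev's theorem this field is $\Q$.

Let $\alpha_1,\dots,\alpha_d\in\Q$ be the roots of $P$. Since $\theta=d/dh$ on
$\Q[[q-1]]=\Q[[h]]$, we have
\[
F=\sum_iw_iq^{\alpha_i},\qquad
q^\alpha=\sum_{j\ge0}\binom\alpha j(q-1)^j,
\]
with $w_i\in\Q$. Each $w_i$ is nonzero by the minimality of $d$. Applying
$\prod_{i'\ne i}(\theta-\alpha_{i'})$ to $F$, we see that the coefficients of
$q^{\alpha_i}$ have bounded denominators. If a prime $\ell$ divided the
denominator of $\alpha_i$, we would have $v_\ell\binom{\alpha_i}j\le-j$ for
all $j$. So every $\alpha_i$ is an integer. For large $N$ we get
$q^NF\in\Q[q]\cap\Z[[q-1]]=\Z[q]$.
\end{proof}

\subsection{The main theorem}

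For $f\in\ZqS$ and $m\in S$, let $\len_m(f)$ be the least number of terms in
an expression $f(\zeta)=\sum_ab_a\zeta^a$ with $b_a\in\Z$, where $\zeta$ is a
primitive $m$th root of unity. Evaluation commutes with the Galois action, so
this number does not depend on $\zeta$.

\begin{theorem}\label{thm:liouville}
Let $T\subset S$ have a limit point, and let $f\in\ZqS$. The following
conditions are equivalent.
\begin{enumerate}
\item $f\in\Zqq$.
\item There are integers $k_m\ge0$ such that $\|\theta^{k_m}f\|_m$ is bounded
for $m\in T$.
\item There are integers $k_m\ge0$ such that $\len_m(\theta^{k_m}f)$ is
bounded for $m\in T$.
\end{enumerate}

In particular, if $f\in\ZqN$ is not a Laurent polynomial, then
$\|f\|_m\to\infty$ as $m$ runs through the prime powers.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3), with $k_m=0$. Assume (2) or (3).

Let $n_0$ be a limit point of $T$. Infinitely many $m\in T$ are the product of
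$n_0$ and a power $>1$ of some prime $p$. The prime-to-$p$ part of such an $m$
divides $n_0$. After replacing $T$ by an infinite subset, we may therefore
assume that there is an $n$ such that every $m\in T$ has the form $np^e$ with
$p\nmid n$ and $e\ge1$. Note that $n\in S$. Fix $\xi$ of order $n$, and let
$F_i$ be the coordinates of $f$ at $\xi$.

Let $m=np^e\in T$, let $\eta$ have order $p^e$, and put $g=\theta^{k_m}f$. By
Lemma~\ref{lem:glue},
\[
g(\xi\eta)=\sum_{i<\varphi(n)}\xi^i\beta_i,\qquad
\beta_i=(\theta^{k_m}F_i)(\eta)\in\Z[\eta].
\]
We claim that each $\beta_i$ is an integer combination of at most $L$ powers
of $\eta$, where $L$ does not depend on $m$.

Under (3), this follows by writing each power $(\xi\eta)^a$ as
$\xi^a\eta^a$ and expanding $\xi^a$ in the basis $(\xi^i)$. Under (2), let
$\sigma$ and $\tau$ run through the Galois groups of $\Q(\xi)$ and $\Q(\eta)$
over $\Q$. Then
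\[
g(\sigma(\xi)\tau(\eta))=\sum_i\sigma(\xi)^i\,\tau(\beta_i).
\]
The Vandermonde matrix $(\sigma(\xi)^i)$ is invertible and depends only on
$n$. Inverting it and averaging over $\tau$, we find that the mean of the
$|\tau(\beta_i)|$ is at most $C_n\|g\|_m$, for a constant $C_n$. The claim now
follows from Lemma~\ref{lem:mean}.

By Proposition~\ref{prop:ode}, each $F_i$ is annihilated by a nonzero element
of $\Z[\theta]$. Let $P(\theta)$ be the product of these elements. Then
$\iota_\xi(P(\theta)f)=0$, so $P(\theta)f=0$ by Theorem~\ref{thm:habiro}.
Hence $P(\theta)\iota_1(f)=0$, and $\iota_1(f)\in\Zqq$ by
Lemma~\ref{lem:kronecker}. Since $\iota_1$ is injective and is the identity on
$\Zqq$, we obtain (1).
\end{proof}

\begin{corollary}\label{cor:zeros}
Let $f\in\ZqS\setminus\Z$. Let $T$ be the set of $m\in S$ such that
$c_k(f,\zeta)=0$ for some $\zeta$ of order $m$ and some $k\ge0$. Then $T$ has
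no limit point.
\end{corollary}

\begin{proof}
If $T$ has a limit point, then Theorem~\ref{thm:liouville} gives $f\in\Zqq$.
Say the exponents of $f$ lie in $[-D,D]$. Since $f$ is not constant, each
$q^D\theta^kf$ is a nonzero polynomial of degree at most $2D$. So
$\varphi(m)\le2D$ for all $m\in T$, and $T$ is finite. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:abs}
Let $T\subset S$ have a limit point, and let $f\in\ZqS$. Suppose that for each
$m\in T$ we have $|f(\zeta)|=1$ for some $\zeta$ of order $m$. Then
$f=\pm q^i$ for some $i\in\Z$.
\end{corollary}

\begin{proof}
The equation $f(\zeta)f(\zeta^{-1})=1$ passes to the conjugates of $\zeta$, so
$\|f\|_m=1$ for $m\in T$. Hence $f\in\Zqq$. The Laurent polynomial
$f(q)f(q^{-1})-1$ has infinitely many zeros, so $f$ is a unit of $\Zqq$.
\end{proof}

\section{Units}\label{sec:units}

For $N\ge1$ put $A_N=\Z[q]/((q^{N!}-1)^N)$, so that
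$\ZqN=\varprojlim_NA_N$. Let $a$, $b$ and $N!$ be pairwise coprime positive
integers, and put
\[
u_{a,b}=u_{b,a}=\frac{(q^{ab}-1)(q-1)}{(q^a-1)(q^b-1)}
=\prod_{\substack{d\mid a,\ d'\mid b\\ d,d'>1}}\Phi_{dd'}(q).
\]
Each index $dd'$ has two distinct prime factors that do not divide $N!$. By
\eqref{eq:coprime}, $u_{a,b}$ is a unit in $A_N$. Also $u_{a,b}(1)=1$. Let
$C_N\subset U(A_N)$ be the subgroup generated by all these elements. The
reduction $A_{N+1}\to A_N$ maps $C_{N+1}$ into $C_N$.

\begin{lemma}\label{lem:diff}
Let $a$, $b$ and $N!$ be pairwise coprime. Let $D$ be a positive multiple of
$N!$ such that $a+jD$ is prime to $b$ for $1\le j\le N$. Put
\[
v=\prod_{j=0}^N(u_{a+jD,\,b})^{(-1)^j\binom Nj}.
\]
Then $v=1$ in $A_N$. If $N$ is even and $b>1$, then
$v(e^h)=1+ch^N+O(h^{N+1})$ with $c\ne0$.
\end{lemma}

\begin{proof}
The substitutions $q=\zeta e^h$, where $\zeta^{N!}=1$, embed $A_N$ into
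$\prod_\zeta\C[[h]]/(h^N)$. Fix such a $\zeta$. Put
$g(q)=1+q+\dots+q^{b-1}$, so that $u_{a+jD,b}=g(q^{a+jD})/g(q)$. Since $b$ is
prime to $N!$, the polynomial $g$ does not vanish at any $N!$th root of unity.
We may therefore write
\[
g(\zeta^ae^t)=g(\zeta^a)\exp\Bigl(\sum_{k\ge1}\gamma_kt^k\Bigr).
\]
Since $\zeta^D=1$ and the exponents in $v$ sum to zero, we get
\[
v(\zeta e^h)=\exp\Bigl(\sum_{k\ge1}\gamma_kh^k
\sum_{j=0}^N(-1)^j\binom Nj(a+jD)^k\Bigr).
\]
The inner sum is $0$ for $k<N$, and is $(-1)^NN!\,D^N$ for $k=N$. This proves
the first assertion.

For $\zeta=1$ we use the expansion
\[
\log\frac{e^t-1}t=\frac t2+\sum_{k\ge2}\frac{B_k}{k\cdot k!}\,t^k,
\]
where the $B_k$ are the Bernoulli numbers. For even $N$ it gives
$\gamma_N=(b^N-1)B_N/(N\cdot N!)$, which is nonzero if $b>1$.
\end{proof}

\begin{lemma}\label{lem:surj}
The homomorphism $C_{N+1}\to C_N$ is surjective.
\end{lemma}

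\begin{proof}
Let $u_{a,b}$ be a generator of $C_N$. Let $s$ be the product of the primes
that divide $(N+1)b$ but not $a$, and put $D=N!\,s$. We check that $a+jD$ is
prime to $(N+1)!\,b$ for $1\le j\le N$. Let $p$ be a prime factor of
$(N+1)!\,b$. If $p\nmid a$, then $p\mid D$. If $p\mid a$, then $p>N$ and
$p\nmid s$, so $p\nmid jD$. In both cases $p\nmid a+jD$.

The factor $j=0$ in Lemma~\ref{lem:diff} has exponent $1$. So in $A_N$ the
element $u_{a,b}$ is a product of integer powers of elements $u_{a',b}$ with
$a'$ prime to $(N+1)!\,b$. Now exchange the roles of the two indices. The same
argument writes each $u_{a',b}$ as a product of integer powers of elements
$u_{a',b'}$ with $b'$ prime to $(N+1)!\,a'$. These elements come from
$C_{N+1}$.
\end{proof}

\begin{theorem}\label{thm:units}
Every element of $C_N$ is the reduction of a unit of $\ZqN$, and
\[
U(\ZqN)\simeq\{\pm1\}\times\prod_{j\ge1}\Z .
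\]

In particular, $U(\ZqN)$ is uncountable, and
$U(\ZqN)\ne\{\pm q^i\mid i\in\Z\}$.
\end{theorem}

\begin{proof}
Let $U_1$ be the group of units $u$ of $\ZqN$ with $u(1)=1$, so that
$U(\ZqN)=\{\pm1\}\times U_1$. Let $I_N$ be the image of $U_1$ in $U(A_N)$.
Then $U_1=\varprojlim I_N$, and the transition maps are surjective. By
Lemma~\ref{lem:surj}, the subgroup $\varprojlim C_N$ of $U_1$ maps onto each
$C_N$. This proves the first assertion, and shows that $C_N\subset I_N$.

The group $U(A_N)$ is finitely generated. Indeed, the kernel $J$ of
$A_N\to\prod_{n\mid N!}\Z[q]/(\Phi_n)$ is a nilpotent ideal and a finitely
generated abelian group, so $1+J$ is finitely generated. The quotient
$U(A_N)/(1+J)$ is finitely generated by Dirichlet's unit theorem. Hence the
torsion subgroup $T_N$ of $I_N$ is finite, and $I_N/T_N$ is free of finite
rank.

If $u\in\varprojlim T_N$, then $u(e^h)\bmod h^N$ has finite order in the
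torsion-free group $1+h\,\Q[h]/(h^N)$ for every $N$. So $\iota_1(u)=1$, and
$u=1$ by Theorem~\ref{thm:habiro}. Since the $T_N$ are finite, we also have
$\varprojlim^1T_N=0$. Therefore $U_1\simeq\varprojlim I_N/T_N$. The transition
maps of this system are surjections of free abelian groups of finite rank, so
they split. The limit is thus a product of countably many copies of $\Z$, and
it remains to show that the ranks are unbounded.

Let $N$ be even. Take $a=1$, any $b>1$ prime to $(N+1)!$, and $D=(N+1)!\,b$.
The element $v$ of Lemma~\ref{lem:diff} then lies in
$C_{N+1}\subset I_{N+1}$. It is trivial in $I_N$. Its expansion modulo
$h^{N+1}$ shows that it has infinite order in $I_{N+1}$. Hence the rank of
$I_{N+1}$ exceeds that of $I_N$.
\end{proof}

For example, $\ZqN$ has a unit $u$ that is congruent to $u_{5,7}=\Phi_{35}$
modulo $(q^6-1)^3$. It satisfies $u(e^h)=\exp(12h+48h^2+O(h^3))$, so it is not
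of the form $\pm q^i$.

\section{Remarks}\label{sec:rem}

\subsection{Sharpness of Theorem~\ref{thm:liouville}}

The limit point cannot be omitted. If $T\subset\N$ is infinite and has no
limit point, then some nonzero $f\in\ZqN$ vanishes at all the roots of unity
with orders in $T$ \cite[\S\S1.2 and 12.2]{H2}. Such an $f$ is not a Laurent
polynomial. The following proposition shows that condition (2) cannot be
relaxed in two other directions.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $w\colon\N\to[1,\infty)$ tend to infinity. There are uncountably
many $f\in\ZqN$ such that $|f(\zeta)|\le w(\ord\zeta)$ for every root of unity
$\zeta$.
\item Let $S$ be the set of positive integers prime to $6$. There is an
$f\in\ZqS\setminus\Zqq$ such that, for each $0<s<1$, the mean of
$|f(\zeta)|^s$ over the primitive $p$th roots of unity is bounded for the
primes $p\in S$.
\end{enumerate}
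\end{proposition}

\begin{proof}
(1) Choose positive integers $n_1<n_2<\cdots$ such that $w(m)\ge2^{j+1}$ for
$m>n_j$. For $E\subset\N$ put
\[
f_E=\sum_{j\in E}(1-q^{n_j!})^j\in\ZqN .
\]
The $j$th term vanishes to order exactly $j$ at $q=1$, so the $f_E$ are
distinct. At a root of unity $\zeta$ of order $m$, only the terms with $n_j<m$
can be nonzero. If $J$ is the largest such $j$, then
$|f_E(\zeta)|<2^{J+1}\le w(m)$.

(2) By \eqref{eq:coprime}, $\Phi_6$ is a unit in $\ZqS$. Its inverse $f$ is
not in $\Zqq$. The distance from $a/p$ to the set $\pm\frac16+\Z$ is $j/(6p)$
for some integer $1\le j\le3p$. Each $j$ occurs for boundedly many $a$ modulo
$p$, and $|f(e^{2\pi ia/p})|=O(p/j)$. So the mean in question is
$O(p^{-1}\sum_{j\le3p}(p/j)^s)=O(1)$.
\end{proof}

\subsection{Other coefficient rings}

The identity theorems of \cite{H1} allow coefficient rings other than $\Z$.
We have treated only $\Z$, and Theorem~\ref{thm:liouville} does not hold in
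that generality. Let $S$ be the set of odd positive integers. For $n\in S$ and
$j\ge1$, Hensel's lemma gives a unique square root of $q$ in
$\Z[\frac12][q]/((q^n-1)^j)$ that is congruent to $q^{(n+1)/2}$ modulo
$q^n-1$. These roots are compatible, and they define an element of
$\Z[\frac12][q]^S$. All its values are roots of unity, but it is not a Laurent
polynomial.

\subsection{Integral homology spheres}

For an integral homology $3$-sphere $M$, Habiro \cite{H2} constructed an
element $J_M\in\ZqN$ with $J_M(1)=1$. Its values are the
Witten--Reshetikhin--Turaev invariants $\tau_\zeta(M)$, and $\iota_1(J_M)$ is
the Ohtsuki series. Theorem~\ref{thm:liouville} and
Corollaries~\ref{cor:coeff} and~\ref{cor:field} give the following statements.
\begin{enumerate}
\item Unless $J_M$ is a Laurent polynomial, the mean of $|\tau_\zeta(M)|$ over
the roots of unity of order $m$ tends to infinity as $m$ runs through the
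prime powers.
\item If the Ohtsuki series is written in the variable $h=\log q$, then its
coefficients of square degree determine all the $\tau_\zeta(M)$.
\item If $J_M\ne1$, then for almost all primes $p$ and all $\zeta$ of order
$p$, the number $\tau_\zeta(M)$ has degree $p-1$ or $(p-1)/2$ over $\Q$.
\end{enumerate}

\subsection{Two questions}

We do not know whether the thin set in Theorem~\ref{thm:gap} can be infinite.
Nor do we know whether, for $S=\N$, Theorem~\ref{thm:liouville} remains true
when $\|f\|_m$ is replaced by the Weil height of $f(\zeta)$. By
Proposition~\ref{prop:sharp}(2), this fails for some other sets $S$.

\end{document}
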